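\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\DeclareMathOperator{\ir}{Irr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bp}{{\bm p}}
\newcommand{\br}{{\bm r}}
\newcommand{\bs}{{\bm s}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\balpha}{{\bm\alpha}}
\newcommand{\bbeta}{{\bm\beta}}
\newcommand{\bgamma}{{\bm\gamma}}
\newcommand{\bsigma}{{\bm\sigma}}

\title{A Short Proof and a Tight Bound for Correcting Short Tandem Duplication and Substitution Errors}
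\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data stored in DNA can be corrupted by tandem duplications and substitutions at the same time. Tang and Farnoud showed that any number of duplications of length at most 3, together with one substitution, change the duplication root of a string only within a substring of length at most 17, and they used this fact to construct codes for these errors. Their proof enumerates paths in finite automata. We replace it with a short direct argument: a symbol that differs from the three symbols before it cannot lie in the second half of a short repeat, and an irreducible string has such a symbol among its last four. The argument lowers the constant from 17 to 10, which is the exact value. We also give a simpler decoder for the codes of Tang and Farnoud. For alphabets of size at least 4, we recover their analytical rate bound without computation and show that, with longer markers, the same codes approach the optimal rate.
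\end{abstract}

\section{Introduction}
DNA is a dense and durable storage medium, but several kinds of errors act on it, and a code designed for one kind may fail when another is present. This paper is about the combination of short duplications with a substitution.

A tandem duplication replaces a substring by two adjacent copies of it, as in $\mathsf{GATC}\to\mathsf{GAT}\underline{\mathsf{AT}}\mathsf{C}$. For duplications of length at most 3, Jain et al.~\cite{jain} proved that removing repeats from a string always leads to the same result, its \emph{root}. Repeat-free strings therefore form a code correcting any number of these errors. Kova\v{c}evi\'c~\cite{kovacevic} showed that no code has a higher asymptotic rate. Chee et al.~\cite{chee} decided in linear time whether two strings can be confused, by following the descendants of certain short prefixes of their common root.

A substitution does change the root, and the wrong symbol may afterwards be copied many times. The main theorem of Tang and Farnoud on this channel~\cite[Thm.~3]{TF} says that the change in the root is nevertheless local: one substring of length at most 17 is replaced by another. From it they deduced that a code built from markers and a maximum distance separable (MDS) code corrects these errors~\cite[Thm.~9]{TF}. Their proof uses a decomposition lemma to reduce the problem to the input $01234$. The descendants of this string are described by a 20-state automaton based on~\cite{capacity}, and the constant comes from the longest repeat-free paths into and out of its states. The results were later extended to one edit~\cite{TFedit} and to several edits~\cite{multi}, the latter with a different code that has no asymptotic rate loss for alphabets of size $q\ge4$. The analysis in~\cite{multi} still uses the constant 17, the decomposition lemma and the automaton, and we know of no earlier proof that avoids them.

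We prove the theorem without describing any set of descendants. As in~\cite{TF}, we cut the string at the substituted symbol and replace the two sides by their roots. The new step is to show that all but the last three symbols of the left root remain a prefix under every removal of a repeat, and symmetrically on the right. The last removal shows that this prefix and this suffix overlap in at most three symbols. This gives the bound $3+3+3+1=10$, which a string from~\cite{TF} attains. The only outside result in the proof is the uniqueness of the root, which is already needed to state the theorem. We then give short proofs that the code of~\cite{TF} corrects the errors and has high rate.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:channel} contains the whole proof of the main theorem. Section~\ref{sec:codes} treats the code and its rate, and Section~\ref{sec:conclusion} closes with some remarks.

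\section{Notation and Preliminaries}\label{sec:prelim}
We mostly keep the notation of~\cite{TF}. Strings are over $\Sigma_q=\{0,\dotsc,q-1\}$, $q\ge3$, and are written in bold or as capital letters. The string $\bx$ has length $|\bx|$ and $i$th symbol $x_i$, and $\Lambda$ is the empty string. Logarithms are to base 2.

Throughout, a \emph{repeat} is a string $\ba\ba$ with $1\le|\ba|\le3$. For such $\ba$, the step $\br\ba\bz\to\br\ba\ba\bz$ is a \emph{tandem duplication of length at most 3} (${\le}3$-TD), and the reverse step is a \emph{deduplication}. A string is \emph{irreducible} if none of its substrings is a repeat, and $\ir(n)$ is the set of irreducible strings of length $n$.

By~\cite[Thm.~24]{jain}, exactly one irreducible string can be reached from a given string $\bx$ by deduplications. It is called the \emph{root} of $\bx$ and written $R(\bx)$. Hence ${\le}3$-TDs and deduplications preserve the root, and in particular
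\begin{equation}\label{eq:root}
R(\bu\bw\bv)=R\big(R(\bu)\,\bw\,R(\bv)\big).
\end{equation}
We write $D^{*,1}(\bx)$ for the set of strings that arise from $\bx$ by any number of ${\le}3$-TDs and one substitution, in any order.

Finally, call a symbol $x_i$ of $\bx$ \emph{fresh} if it differs from each of $x_{i-1},x_{i-2},x_{i-3}$ that exists. No symbol in the second half of a repeat $\ba\ba$ is fresh, since it equals the symbol $|\ba|$ places earlier.

\section{Channels with ${\le}3$-TDs and one substitution error}\label{sec:channel}
We first show that almost all of an irreducible prefix survives deduplication, whatever follows it.

\begin{lemma}\label{lem:prefix}
Every irreducible string $\bu$ has a prefix $\bp$, with $|\bp|\ge|\bu|-3$, such that for all strings $\br,\bz$ and every repeat $\ba\ba$,
\begin{equation}\label{eq:prefix}
\bp\text{ is a prefix of }\br\ba\ba\bz\ \Longrightarrow\ \bp\text{ is a prefix of }\br\ba.
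\end{equation}
Likewise, every irreducible string $\bv$ has a suffix $\bs$, with $|\bs|\ge|\bv|-3$, such that
\begin{equation}\label{eq:suffix}
\bs\text{ is a suffix of }\br\ba\ba\bz\ \Longrightarrow\ \bs\text{ is a suffix of }\ba\bz.
\end{equation}
\end{lemma}

\begin{IEEEproof}
By symmetry, it is enough to find $\bp$. Let $n=|\bu|$. If $n\le3$, take $\bp=\Lambda$. Otherwise, note that any prefix $\bp$ of $\bu$ ending in a fresh symbol satisfies~\eqref{eq:prefix}. Indeed, $\bp$ cannot end in the second copy of $\ba$, where no symbol is fresh, and it cannot end in $\bz$, because it is irreducible. So we need only show that one of $u_{n-3},\dotsc,u_n$ is fresh.

Suppose none is, and let $n-3\le i\le n-1$. Irreducibility gives $u_i\ne u_{i-1}$. If $u_i=u_{i-2}$, then $u_{i+1}$ is preceded by a string $bcb$ and, not being fresh, equals $b$ or $c$. This produces the repeat $bb$ or $bcbc$. Hence $u_i=u_{i-3}$ for all three values of $i$. But then $u_{n-6}\dotsm u_{n-1}$ is a repeat, a contradiction.
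\end{IEEEproof}

Applying the lemma on both sides of the substituted symbol gives the main theorem. The constant $\cL$ below is the one for which~\cite[Thm.~3]{TF} proves $\cL\le17$.

\begin{theorem}\label{thm:main}
Let $\cL$ be the least integer with the following property: for every $q$, every string $\bx$ over $\Sigma_q$ and every $\bx''\in D^{*,1}(\bx)$, we can write
\[
R(\bx)=\balpha\bbeta\bgamma,\qquad R(\bx'')=\balpha\bbeta'\bgamma,\qquad |\bbeta|,|\bbeta'|\le\cL .
\]
Then $\cL=10$.
\end{theorem}

\begin{IEEEproof}
Say the substitution turns $\bu b\bv$ into $\bu c\bv$. Then $R(\bx)=R(\bu b\bv)$ and $R(\bx'')=R(\bu c\bv)$, and by~\eqref{eq:root} we may take $\bu$ and $\bv$ to be irreducible. Let $\bp$ and $\bs$ be given by Lemma~\ref{lem:prefix}. Put $\balpha=\bp$, and let $\bgamma$ be $\bs$ without its first three symbols ($\bgamma=\Lambda$ if $|\bs|\le3$).

Let $\bw$ be any string, and deduplicate $\bu\bw\bv$ step by step to its root $\by$. By~\eqref{eq:prefix} and~\eqref{eq:suffix}, every string along the way begins with $\bp$ and ends with $\bs$. If the last step is $\br\ba\ba\bz\to\br\ba\bz=\by$, the same two implications give
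\[
|\bp|+|\bs|\le|\br\ba|+|\ba\bz|=|\by|+|\ba|\le|\by|+3 .
\]
If there is no step, then $|\bp|+|\bs|\le|\by|$. In both cases the prefix $\balpha$ and the suffix $\bgamma$ of $\by$ are disjoint, and the number of symbols between them is
\begin{equation}\label{eq:middle}
|\by|-|\balpha|-|\bgamma|\le|\bu\bw\bv|-(|\bu|-3)-(|\bv|-6)=|\bw|+9 .
\end{equation}
Since $\balpha$ and $\bgamma$ do not depend on $\bw$, taking $\bw=b$ and $\bw=c$ shows that $\cL\le10$.

For the lower bound we use a string from the proof of~\cite[Lemma~1]{TF}. Duplications lead from $012$ to $012\,012\,012$ and then to $012\,01\underline{01}2\underline{12}\,012$. Replacing the seventh symbol by $3$ gives the irreducible string $0120103212012$. The root has grown from length 3 to length 13, so $\cL\ge10$.
\end{IEEEproof}

\begin{example}
Let $\bu=3012010$ and $\bv=2120123$. The last fresh symbol of $\bu$ is the $2$, so $\bp=3012$, and symmetrically $\bs=0123$. Thus $\balpha=3012$ and $\bgamma=3$, and
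\[
R(\bu1\bv)=\underbrace{3012}_{\balpha}\underbrace{3}_{\bgamma},\qquad
R(\bu3\bv)=\underbrace{3012}_{\balpha}\underbrace{0103212012}_{\bbeta'}\underbrace{3}_{\bgamma}.
\]
In the first root, $\bp$ and $\bs$ share three symbols, the most that the proof allows.
\end{example}

\section{Error-correcting codes}\label{sec:codes}
By Theorem~\ref{thm:main}, a code made of irreducible strings only has to correct the replacement of one short substring. We now check this for the code of~\cite{TF}, count its message blocks, and bound its rate.

\subsection{Code construction}

\begin{construction}[{\cite[Construction~8]{TF}}]\label{cons}
Fix $m>l\ge5$ and a \emph{marker} $\bsigma\in\ir(l)$. A \emph{message block} is a string $B$ of length $m$ such that $\bsigma B\bsigma$ is irreducible and contains $\bsigma$ exactly twice. Let $\cB$ be the set of message blocks and $M=|\cB|$. Choose an integer $t\ge3$ with $2^t\le M$, an injection $\zeta:\bbF_{2^t}\to\cB$, and an MDS code $C$ over $\bbF_{2^t}$ with length $N=2^t-1$, dimension $N-4$ and minimum distance 5. Set
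\[
\cC_{\rm MDS}=\{\zeta(c_1)\,\bsigma\,\zeta(c_2)\,\bsigma\dotsm\bsigma\,\zeta(c_N):(c_1,\dotsc,c_N)\in C\}.
\]
\end{construction}

The next theorem is~\cite[Thm.~9]{TF} with its hypothesis $m>\cL$ removed. As there, the decoder hands either errors or erasures to the MDS code. Ours chooses between the two by the length of the root and, when it erases, needs only the first missing marker.

\begin{theorem}\label{thm:code}
The code $\cC_{\rm MDS}$ corrects any number of ${\le}3$-TDs together with at most one substitution.
\end{theorem}

\begin{IEEEproof}
Let $h=m+l$, so that $h\ge11$. In a codeword $\bx=B_1\bsigma\dotsm\bsigma B_N$, the block $B_i$ occupies positions $(i-1)h+1$ to $ih-l$, and the $i$th marker ends at position $ih$. A substring of length at most $l+1$ cannot meet two blocks, so it lies within some $\bsigma B_i\bsigma$. This applies to repeats, whose length is at most $6\le l+1$, and to copies of $\bsigma$. Hence $\bx$ is irreducible, and every copy of $\bsigma$ in $\bx$ ends at a multiple of $h$.

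The decoder computes the root $\by$ of the received word and the number $\delta=|\by|-|\bx|$. By Theorem~\ref{thm:main} (or trivially, if there was no substitution), $\bx=\balpha\bbeta\bgamma$ and $\by=\balpha\bbeta'\bgamma$ with $|\bbeta|,|\bbeta'|<h$.

If $\delta=0$, the decoder reads all blocks from their usual positions in $\by$. At most two are wrong, since $\bbeta$ is too short to meet three blocks.

If $\delta\ne0$, let $j$ be the least index in $\{1,\dotsc,N-1\}$ such that no copy of $\bsigma$ ends at position $jh$ of $\by$, and let $j=N$ if there is no such index. Then
\[
|\balpha|<jh\qquad\text{and}\qquad|\balpha\bbeta'|>(j-1)h-l .
\]
The first inequality is trivial for $j=N$, and otherwise holds because $\balpha$ cannot contain the $j$th marker. The second is trivial for $j=1$. If it failed for some $j>1$, the copy of $\bsigma$ ending at position $(j-1)h$ of $\by$ would lie in $\bgamma$. A copy would then end at position $(j-1)h-\delta$ of $\bx$, which is impossible since $0<|\delta|<h$.

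As $|\bbeta|,|\bbeta'|<h$, it follows that $|\balpha|>(j-2)h-l$ and $|\balpha\bbeta|<(j+1)h$. So the blocks $B_i$ with $i\le j-2$ lie in $\balpha$ and are read from their usual positions in $\by$, while those with $i\ge j+2$ lie in $\bgamma$ and are read from their usual positions shifted by $\delta$. The other blocks, at most three, are erased.

The decoder now applies $\zeta^{-1}$, sending strings outside the image of $\zeta$ to $0$. This gives the underlying word of $C$ with at most two errors or at most three erasures, and distance 5 suffices to correct either.
\end{IEEEproof}

\subsection{Construction of message blocks}
For $q\ge4$, message blocks can be written down directly by using the symbol $3$ as a separator. We need two facts. The first is~\cite[Lemma~11]{TF}, whose proof we include.

\begin{lemma}\label{lem:extend}
(a) At most two symbols create a repeat when appended to a given irreducible string, and the same holds for prepending. In particular, some symbol of $\{0,1,2\}$ does not.
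(b) A symbol that differs from all other symbols within distance three of it lies in no repeat.
\end{lemma}

\begin{IEEEproof}
(a) For each of the lengths $2,4,6$, at most one symbol completes a repeat of that length. Length 4 requires an ending of the form $bcb$. Length 6 requires an ending of the form $bcdbc$, whose last three symbols are distinct by irreducibility. So these two cases exclude each other. (b) Each symbol of a repeat $\ba\ba$ has an equal symbol at distance $|\ba|$.
\end{IEEEproof}

Part (a) below is the bound of~\cite[Thm.~12]{TF} for $q\ge4$, with the same marker. The separator takes the place of the graph connectivity argument used there, which was checked by computer for small $q$.

\begin{theorem}\label{thm:blocks}
Let $q\ge4$.
(a) If $\bsigma=01020$ and $m>5$, then $M\ge(q-2)^{m-4}$.
(b) If $\bsigma$ is an irreducible string over $\{0,1,2\}$ of length $l\ge8$ and $m=kl+1$ with $k\ge1$, then $M\ge|\ir(l-7)|^k$.
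\end{theorem}

\begin{IEEEproof}
(a) Extend $\bsigma$ one symbol at a time, never creating a repeat or a new copy of $\bsigma$. The second rule excludes a symbol only after the ending $0102$, where the first rule excludes only $2$. So each step excludes at most two symbols. Append $m-4$ symbols in this way, then three more chosen from $\{0,1,2\}$, and finally a $3$. This yields at least $(q-2)^{m-4}$ strings $\bsigma B$ with $|B|=m$. In $\bsigma B\bsigma$, the last $3$ lies in no repeat, by Lemma~\ref{lem:extend}(b), and in no copy of $\bsigma$. Hence $B\in\cB$.

(b) By Lemma~\ref{lem:extend}(a), each string in $\ir(l-7)$ can be padded with three symbols from $\{0,1,2\}$ on each side to an irreducible string of length $l-1$. For any $k$ padded strings $W_1,\dotsc,W_k$, let
\[
B=3\,W_1\,3\,W_2\dotsm3\,W_k\,3 .
\]
Then $\bsigma B\bsigma$ is irreducible by Lemma~\ref{lem:extend}(b). Each of its substrings of length $l$, except the first and the last, contains a $3$ and so differs from $\bsigma$. Hence $B\in\cB$.
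\end{IEEEproof}

\subsection{Code rate}
With $t=\lfloor\log M\rfloor$, the rate of $\cC_{\rm MDS}$ in bits per symbol is
\begin{equation}\label{eq:rate}
\frac{(N-4)t}{N(m+l)-l}\ge\Big(1-\frac4N\Big)\frac{\log M-1}{m+l},
\end{equation}
and $N\to\infty$ as $M\to\infty$. We compare it with $\iota_q=\lim_{n\to\infty}\frac1n\log|\ir(n)|$, which by~\cite{kovacevic} is the largest asymptotic rate of a code correcting any number of ${\le}3$-TDs alone.

\begin{corollary}\label{cor:rate}
Let $q\ge4$. With $\bsigma=01020$, the rate of $\cC_{\rm MDS}$ is at least $\log(q-2)-o(1)$ as $m\to\infty$. Moreover, for each $\varepsilon>0$ there is a marker with which Construction~\ref{cons} gives arbitrarily long codes of rate at least $\iota_q-\varepsilon$.
\end{corollary}

\begin{IEEEproof}
The first claim follows from~\eqref{eq:rate} and Theorem~\ref{thm:blocks}(a). For the second, choose $l\ge8$ with $\frac1l\log|\ir(l-7)|>\iota_q-\varepsilon$. Lemma~\ref{lem:extend}(a) provides an irreducible marker of length $l$ over $\{0,1,2\}$. Now apply~\eqref{eq:rate} and Theorem~\ref{thm:blocks}(b), and let $k\to\infty$.
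\end{IEEEproof}

The first claim is the rate bound of~\cite[Cor.~13]{TF}; we have left out $q=3$, where that bound is zero. For $q=4$, an eigenvalue computation in~\cite{TF} gives the asymptotic rate $1.4078$ for the best marker of length 5, against $\iota_4\approx1.4109$. We do not repeat that computation, since the second claim shows that longer markers make the gap arbitrarily small. The rate $\iota_q$ was first reached for this channel by the different code of~\cite{multi}.

\section{Conclusion}\label{sec:conclusion}
One substitution among many short duplications has only a local effect on the root because an irreducible string has a fresh symbol near its end, and deduplication cannot get past such a symbol. This observation replaces the automata and the decomposition lemma of~\cite{TF} and determines the constant exactly.

The bound~\eqref{eq:middle} holds for every $\bw$, including $\bw=\Lambda$. The upper bound in Theorem~\ref{thm:main} and all of Theorem~\ref{thm:code} therefore hold, with the same proofs, when the substitution is replaced by an insertion or a deletion, the setting of~\cite{TFedit}. The method does not extend as it stands to duplications of length at most 4. Roots are then not unique~\cite{jain}, and in a square-free ternary string every symbol after the fourth equals one of the four before it.

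\end{document}
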